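# Cyclicity of the boundary spectrum of positive and eventually positive semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary spectrum of every positive, or uniformly eventually positive, $C_0$-semigroup on a Banach lattice is cyclic. No growth or compactness condition is needed. If the norm is order continuous, as on $L^p$ with $1\le p<\infty$, individual eventual positivity suffices. Among separable Banach lattices, this last property characterises order continuity. We also extend the Niiro–Sawashima and Lotz–Martínez theorems to individually eventually positive semigroups. All three theorems hold in discrete time as well.

## 1. Introduction

Let $E$ be a complex Banach lattice. Throughout, $(T_t)$ is either a $C_0$-semigroup on $E$ with generator $A$, or the family $T_t=T^t$, $t\in\mathbb N_0$, of powers of a bounded operator. It is *individually eventually positive* if for each $f\in E_+$ there is $t_0$ such that $T_tf\ge0$ for all $t\ge t_0$. It is *uniformly eventually positive* if $t_0$ can be chosen independently of $f$.

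We call $(T_t)$ *normalised* if $s(A)=0$, respectively $r(T)=1$. Rescaling achieves this whenever $\sigma(A)\neq\emptyset$, respectively $r(T)>0$. The boundary spectrum of a normalised semigroup is described by
$$\Sigma=\{\beta\in\mathbb R: i\beta\in\sigma(A)\},\qquad\text{respectively}\qquad \Sigma=\{\beta\in\mathbb R:e^{i\beta}\in\sigma(T)\}.$$
It is *cyclic* if $\beta\in\Sigma$ implies $\mathbb Z\beta\subseteq\Sigma$.

Daners and Glück [DG] derive uniform eventual positivity from a smoothing condition and a spectral condition of Perron–Frobenius type. We study the converse problem: which parts of Perron–Frobenius theory follow from eventual positivity alone, and does it matter whether the positivity is individual or uniform?

### Previous results

* **Positive operators.** Lotz and Krieger proved cyclicity under growth conditions on the resolvent; see [Sch, §V.4]. Dobrick [Do1] recently removed these conditions.
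* **Positive $C_0$-semigroups.** Cyclicity is known under growth conditions, for instance if $\lambda R(\lambda,A)$ stays bounded as $\lambda\downarrow0$ or if $0$ is a pole [Der, Gre], [Na, §C-III.2]. Dobrick's theorem does not remove them. The peripheral spectrum of $R(\lambda,A)$, $\lambda>0$, is a single point, and the spectral mapping theorem for $T_t$ can fail.
* **Uniform eventual positivity.** Cyclicity is known when the normalised semigroup is bounded: [Gl1, Theorem 7.1] in discrete time and [Aro] in continuous time.
* **Individual eventual positivity.** To my knowledge, cyclicity was known only for the boundary *point* spectrum, under additional assumptions [Gl1], [Gl3, Theorem 6.3.2]. The individual notion is strictly weaker than the uniform one, even for self-adjoint semigroups on $\ell^2$ [Do2].

### New results

**Theorem A.** *Let $(T_t)$ be normalised. Its boundary spectrum is cyclic in each of the following cases.*

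1. *$(T_t)$ is uniformly eventually positive. This includes every positive $C_0$-semigroup.*
2. *$(T_t)$ is individually eventually positive and $E$ has order continuous norm.*

The hypothesis on $E$ in case 2 is sharp.

**Theorem B.** *Let $E$ be separable, with a norm that is not order continuous. Then there is a bounded, normalised, individually eventually positive $C_0$-semigroup on $E$, with bounded generator, such that $\sigma(A)\cap i\mathbb R=\{0,i,-i\}$. The operator $e^A$ is a counterexample in discrete time.*

A *Riesz point* is an isolated spectral value whose spectral projection has finite rank.

**Theorem C.** *In case 2 of Theorem A, each of the following conditions implies that the whole boundary spectrum consists of Riesz points.*

* *(a) The number $s(A)$, respectively $r(T)$, is a Riesz point.*
* *(b) For arbitrarily large $t$ there are $e\in E_+$ and $\eta<1$ such that $\|(|T_tf|-e)^+\|\le\eta$ whenever $\|f\|\le1$.*

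For positive operators, (a) is the theorem of Niiro–Sawashima and Lotz–Schaefer [Sch, Theorem V.5.5]. A version for uniformly eventually positive operators is in [AG1]. For positive operators on $L^p$, (b) is due to Lotz and Martínez and contains Miclo's spectral gap theorem [Mi]; see [Gl2, §2].

**Corollary D.** *Let $(T_t)$ be a $C_0$-semigroup with $\sigma(A)\ne\emptyset$ that satisfies condition 1 or 2 of Theorem A.*

1. *If it is eventually norm continuous, then $s(A)$ is a dominant spectral value.*
2. *If it is also bounded and $E$ is reflexive, then $T_t$ converges strongly as $t\to\infty$.*
3. *Let $E=L^p$ over a finite measure space, and suppose that $T_{t_1}L^p\subseteq L^q$ for some $t_1$, where $1\le p<q\le\infty$. Then $s(A)$ is a Riesz point, and the rest of $\sigma(A)$ lies in $\{\operatorname{Re}\lambda\le s(A)-\varepsilon\}$ for some $\varepsilon>0$.*

### Method

Sections 2 and 3 prove case 1 of Theorem A. They build on Dobrick's idea of using the subharmonicity of the spectral radius.

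Case 2 needs a different argument, since the operators $T_t$ need not become positive. We show that they do become positive on a quotient lattice $\hat E$. This settles every spectral value that is visible on $\hat E$. For the others, the main step, Proposition 6.2, produces a nonzero quotient in which equality holds in the triangle inequality for an approximate eigenvector.

## 2. An infinite-dimensional Wielandt lemma

Let $\zeta$ denote the identity function on the unit circle $\mathbb T$. We use Vesentini's theorem: the spectral radius of a holomorphic operator-valued function is subharmonic [Aup, Theorem 3.4.7].

**Proposition 2.1.** *Let $X$ be a complex Banach lattice. Let $\Phi:C(\mathbb T)\to\mathcal L(X)$ be linear, with $\Phi(g)\ge0$ whenever $g\ge0$. Put $M_k=\Phi(\zeta^k)$.*

* *(a) $r(\Phi(g))\le\|g\|_\infty\, r(M_0)$ for all $g$.*
* *(b) If $r(M_0)\le1\le r(M_1)$, then $r(M_k)=1$ for all $k\in\mathbb Z$.*

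*Proof.* Pass to the bidual of an ultrapower of $X$. This preserves positivity and spectra [Sch, §V.1]. We may therefore assume that $X$ is Dedekind complete and that the peripheral spectral values of $M_1$ are eigenvalues.

(a) If $\|g\|_\infty\le1$, then $\operatorname{Re}(a\Phi(g))=\Phi(\operatorname{Re}(ag))\le M_0$ for all $a\in\mathbb T$. So the modulus of $\Phi(g)$ is at most $M_0$, and $|\Phi(g)f|\le M_0|f|$ for all $f$ [Sch, Theorem IV.1.8]. Iterating gives (a).

(b) By (a), $r(M_1)=r(M_0)=1$. Replacing $\Phi(g)$ by $\Phi(g(a\,\cdot))$, with $a\in\mathbb T$, multiplies $M_k$ by $a^k$. So we may assume that $M_1x=x$ for some $x\ne0$.

Since $X$ is Dedekind complete, $x=U|x|$ for a central operator $U$ of modulus $I$. By Freudenthal's theorem, $U$ is a norm limit of finite sums $\sum_l a_lP_l$, where $a_l\in\mathbb T$ and the $P_l$ are band projections with sum $I$. For a trigonometric polynomial $g=\sum c_k\zeta^k$, put
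$$\Psi(g)=\sum_k c_kU^{-k}M_kU^k .$$
If $U$ is replaced by $\sum a_lP_l$, the right side becomes
$$\sum_{l,m}P_l\,\Phi\big(g(\bar a_la_m\,\cdot)\big)P_m,$$
which is positive when $g\ge0$. Hence $\Psi$ is positive. It extends to a bounded positive map on $C(\mathbb T)$ with $\Psi(1)=M_0$, so (a) applies to $\Psi$.

We have $\Psi(\zeta)|x|=|x|$. Taking real parts gives $\Psi(\operatorname{Re}\zeta)|x|=|x|$. Let $g_0=(1+\operatorname{Re}\zeta)/2$. Then $\Psi(g_0)\ge0$ and $\Psi(g_0)|x|\ge|x|$, so $r(\Psi(g_0))=1$. This operator is the analogue of the first minorant in [Do1].

Suppose that $g\in C(\mathbb T)$ agrees with $g_0$ near $1$ and that $|g|<1$ on $\mathbb T\setminus\{1\}$. Then $\|g_0+z(g-g_0)\|_\infty\le1$ for all $z$ in a connected open neighbourhood of $[0,1]$ in $\mathbb C$. There the subharmonic function
$$z\mapsto r\big(\Psi(g_0)+z\Psi(g-g_0)\big)$$
is at most $1$, and it equals $1$ at $z=0$. By the maximum principle, $r(\Psi(g))=1$.

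Such functions $g$ approximate $\zeta^k$ uniformly. Indeed, take $g=\theta g_0+(1-\theta)\zeta^k$, where $\theta:\mathbb T\to[\varepsilon,1]$ is continuous, equals $1$ near $1$, and equals $\varepsilon$ outside the $\varepsilon$-neighbourhood of $1$. Upper semicontinuity of the spectral radius and (a) now give $r(M_k)=r(\Psi(\zeta^k))=1$. ∎

## 3. Abel means and the uniform case

In Sections 3–7, $(T_t)$ is normalised and individually eventually positive. In discrete time all times are integers, and densities refer to counting measure.

For $\tau\ge0$ and $\alpha>0$, let $\nu_{\tau,\alpha}$ be the probability measure on the times $t\ge\tau$ with density proportional to $e^{-\alpha t}$. This density is at most $\alpha$. For $\gamma\in\mathbb R$, define
$$L_{\tau,\alpha}(\gamma)f=\int e^{-i\gamma t}T_tf\,d\nu_{\tau,\alpha}(t).$$
In continuous time this is an improper Riemann integral. It converges because, for individually eventually positive semigroups, $R(\lambda,A)f=\int_0^\infty e^{-\lambda t}T_tf\,dt$ in this sense whenever $\operatorname{Re}\lambda>s(A)$ [DGK, Proposition 7.1]. Thus $L_{\tau,\alpha}(\gamma)$ equals
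$$\alpha e^{-i\gamma\tau}R(\alpha+i\gamma,A)T_\tau,\quad\text{respectively}\quad(1-e^{-\alpha})e^{-i\gamma\tau}(I-e^{-\alpha-i\gamma}T)^{-1}T^\tau. \tag{3.1}$$
A change of variables gives, for every time $s$,
$$e^{-i\gamma s}L_{\tau,\alpha}(\gamma)T_s=e^{\alpha s}\Big(L_{\tau,\alpha}(\gamma)-\int_{[\tau,\tau+s)}e^{-i\gamma t}T_t\,d\nu_{\tau,\alpha}(t)\Big).\tag{3.2}$$

An *approximate eigenvector* for $\gamma$ is a sequence of unit vectors $x_j$ with $(A-i\gamma)x_j\to0$, respectively $(T-e^{i\gamma})x_j\to0$. One exists for each $\gamma\in\Sigma$, because the corresponding spectral value is a boundary point of the spectrum. It satisfies $T_tx_j-e^{i\gamma t}x_j\to0$ for each $t$ and, by (3.1),
$$L_{\tau,\alpha}(\gamma)x_j-x_j\to0.\tag{3.3}$$

**Lemma 3.1.** *We have $r(L_{\tau,\alpha}(\gamma))\le1$, with equality if and only if $\gamma\in\Sigma$.*

*Proof.* Write $L=L_{\tau,\alpha}(\gamma)$. If $\gamma\in\Sigma$, then $r(L)\ge1$ by (3.3). In discrete time the rest follows from (3.1) and the spectral mapping theorem.

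In continuous time, put $z=\alpha+i\gamma$ and $R=R(z,A)$, and assume $r(L)>0$. Take a maximal commutative subalgebra of $\mathcal L(E)$ containing $R$ and all $T_t$, and a character $\chi$ on it with $|\chi(L)|=r(L)$. Then $\chi(R)\ne0$, so $\chi(R)=(z-\mu)^{-1}$ for some $\mu\in\sigma(A)$.

The map $t\mapsto T_tR^2$ is norm differentiable with derivative $T_t(zR^2-R)$. Applying $\chi$ gives $\chi(T_t)=e^{\mu t}$. Therefore
$$r(L)=\frac{\alpha\, e^{\tau\operatorname{Re}\mu}}{|\alpha+i\gamma-\mu|}.$$
Since $\operatorname{Re}\mu\le0$, this is at most $1$, with equality only if $\mu=i\gamma$. ∎

Fix $\omega\ge2$ with $\sup_te^{-(\omega-2)t}\|T_t\|<\infty$, and write $\nu_\tau=\nu_{\tau,\omega}$. **Fix $\beta\in\Sigma$** and put
$$\Phi_\tau(g)=\int g(e^{-i\beta t})T_t\,d\nu_\tau(t),\qquad M_{\tau,k}=\Phi_\tau(\zeta^k)=L_{\tau,\omega}(k\beta).$$
These strong integrals converge absolutely. For $m\ge1$,
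$$M_{\tau,k}^m=\int e^{-ik\beta t}T_t\,d\nu_\tau^{*m}(t).\tag{3.4}$$
Here $\nu_\tau^{*m}$ is a probability measure on $[\tau,\infty)$ for which $e^{at}$ is integrable whenever $a<\omega$.

**Proof of Theorem A, case 1.** For large $\tau$ the map $\Phi_\tau$ is positive. Lemma 3.1 gives $r(M_{\tau,0})\le1=r(M_{\tau,1})$. By Proposition 2.1, $r(M_{\tau,k})=1$ for all $k$. By Lemma 3.1 again, $k\beta\in\Sigma$. ∎

## 4. Local uniformity of individual eventual positivity

In Sections 4–7, $E$ has order continuous norm.

A sequence $(f_j)$ is *almost order bounded* if for each $\varepsilon>0$ there is $e\in E_+$ with $\sup_j\|(|f_j|-e)^+\|\le\varepsilon$. These sequences form a closed ideal $\mathcal I$ of $\ell^\infty(E)$, namely the closure of the order bounded sequences. It contains all null sequences.

We use the following standard consequences of order continuity; see [MN, §2.4] and [AB, §4.1].

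* **(O1)** Closed ideals are projection bands, and decreasing sequences in $E_+$ converge.
* **(O2)** Order intervals are weakly compact. Hence every sequence in $\mathcal I$ has a weakly convergent subsequence.
* **(O3)** For $e\in E_+$ and $\varepsilon>0$ there is $\psi\in E'_+$ such that $\|f\|\le\langle\psi,|f|\rangle+\varepsilon$ whenever $|f|\le e$. Hence a positive, weakly null sequence in $\mathcal I$ is norm null.

For $g\in E_+$, let $F_g$ be the closure of the principal ideal $E_g$, and let $P_g$ be the band projection onto $F_g$. Put
$$\mathcal C_\tau=\{f\in E:T_tf\ge0\text{ for all }t\ge\tau\}.$$
These closed convex cones increase with $\tau$ and cover $E_+$. We call $g\in E_+$ **$\tau$-stable**, with radius $\delta>0$, if
$$\{f\in F_g: f\ge0,\ \|f-g\|<\delta\}\subseteq\mathcal C_\tau .$$

Baire category arguments were used to uniformise eventual estimates in [AG2, Arn]. We need the following local form.

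**Lemma 4.1.**

* *(a) There are $\tau_*\ge1$ and $e_*\in E_+$ such that $e_*+f\in\mathcal C_{\tau_*}$ for all $f\in E_+$ with $\|f\|\le1$.*
* *(b) Every $g\in E_+$ is $\tau$-stable for some $\tau$.*
* *(c) For each finite-dimensional subspace $V\subseteq E_{\mathbb R}$ there is $\tau$ such that every $g\in V\cap E_+$ is $\tau$-stable.*

*Proof.* (a) By Baire's theorem, some $\mathcal C_n\cap E_+$ has an interior point relative to $E_+$. Take a large multiple of this point.

(b) Likewise, some $\mathcal C_n\cap(F_g)_+$ has an interior point $b$ relative to $(F_g)_+$. By density and scaling we may assume $0\le b\le g$. Put $g_1=g-b$. The closed sets
$$\mathcal D_m=\{f\in[0,g_1]:f\in\mathcal C_m,\ g_1-f\in\mathcal C_m\}$$
cover $[0,g_1]$. So some $\mathcal D_m$ has an interior point $a$ relative to $[0,g_1]$.

Let $f\in(F_g)_+$ and $d=f-g$. Then $d^-\le g=b+a+(g_1-a)$. By Riesz decomposition, $d^-=d_1+d_2+d_3$ with $d_1\in[0,b]$, $d_2\in[0,a]$ and $d_3\in[0,g_1-a]$. Hence
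$$f=(b+d^+-d_1)+(a-d_2)+\big(g_1-(a+d_3)\big).$$
If $\|d\|$ is small, the first summand lies in $\mathcal C_n$, while $a-d_2$ and $a+d_3$ lie in $\mathcal D_m$. So $f\in\mathcal C_{\max(m,n)}$.

(c) We use induction on $\dim V$, the case $V=0$ being trivial. Let $g_0\in V\cap E_+$ have norm one, and put $P=P_{g_0}$. Since $\dim(I-P)V<\dim V$, there is $\tau$ such that $g_0$ and all positive elements of $(I-P)V$ are $\tau$-stable.

If $g\in V\cap E_+$ is close to $g_0$, then $Pg$ is $\tau$-stable, because it is close to $g_0$ and $F_{Pg}\subseteq F_{g_0}$. A sum of two disjoint $\tau$-stable vectors is $\tau$-stable. So $g=Pg+(I-P)g$ is $\tau$-stable. Compactness of the positive unit sphere of $V$ and homogeneity finish the proof. ∎

We record two consequences. First, if $g$ is $\tau$-stable with radius $\delta$, there is a constant $\Gamma_g$ such that
$$|T_ty|\le\Gamma_g\,T_tf\qquad\text{for } t\ge\tau,\ f\in F_g,\ \|f-g\|\le\delta/2,\ |y|\le f.\tag{4.1}$$
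Indeed, choose $\eta\in(0,1]$ with $\eta(\|g\|+\delta)<\delta/2$. Then $f\pm\eta\operatorname{Re}y$ and $f\pm\eta\operatorname{Im}y$ lie in $\mathcal C_\tau$, so $\Gamma_g=2/\eta$ works. The case $f=g$ is in [Arn].

Second, suppose that $S\in\mathcal L(E)$ satisfies $S(e_*+f)\ge0$ for all $f\in E_+$ with $\|f\|\le1$. Then $S$ is real, $Se_*\ge0$, and
$$-Se_*\le Sf\le S(e_*+g)\qquad\text{for }0\le f\le g,\ \|g\|\le1.\tag{4.2}$$
In particular, $S$ is order bounded. This applies to $T_t$ for $t\ge\tau_*$, and to the image of any nonnegative function under $\Phi_\tau$ for $\tau\ge\tau_*$.

Stability also controls weakly convergent sequences.

**Lemma 4.2.** *Let $g$ be $\tau$-stable and $t\ge\max(\tau,\tau_*)$. If $(f_j)\in\mathcal I$ is positive and converges weakly to $g$, then $\|(T_tf_j)^-\|\to0$.*

*Proof.* By (O3), $(I-P_g)f_j\to0$ in norm, so we may assume $f_j\in F_g$. Let $\delta$ be a radius for $g$, and let $0<\varepsilon<\delta/2$. Choose $e\ge0$ such that $g_j=f_j\wedge e$ satisfies $\|f_j-g_j\|\le\varepsilon$ for all $j$.

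The vectors $T_tg_j$ lie in an order interval $[-v,v]$. Identify $E_v$ with a space $C(K)$. Suppose that, for some $\xi\in K$, we have $(T_tg_j)(\xi)<0$ for infinitely many $j$. By Mazur's theorem, a convex combination of the corresponding $f_j$ is within $\varepsilon$ of $g$. The same combination of the $g_j$ is within $2\varepsilon$ of $g$, so it lies in $\mathcal C_\tau$. But its image under $T_t$ is negative at $\xi$, a contradiction.

Thus $(T_tg_j)^-\to0$ boundedly and pointwise on $K$. It tends to $0$ weakly in $C(K)$, hence weakly in $E$, hence in norm by (O3). So $\limsup_j\|(T_tf_j)^-\|\le\varepsilon\|T_t\|$. ∎

## 5. The quotient by almost order bounded sequences

Let $\hat E=\ell^\infty(E)/\mathcal I$. This Banach lattice encodes the measure of non-semicompactness of [dPS]. An order bounded $S\in\mathcal L(E)$, acting termwise, leaves $\mathcal I$ invariant. It induces an operator $\hat S$ on $\hat E$ with $r(\hat S)\le r(S)$. If $\hat E=0$, we set $r(\hat S)=0$.

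If $S$ is as in (4.2), then $(Sf)^-\le Se_*$ on the positive unit ball, so $\hat S\ge0$. Therefore Proposition 2.1 applies to $g\mapsto\widehat{\Phi_\tau(g)}$ for every $\tau\ge\tau_*$.

Suppose that $r(\hat M_{\tau,1})\ge1$ for some $\tau\ge\tau_*$. Since $r(\hat M_{\tau,0})\le1$, we obtain $r(M_{\tau,k})\ge r(\hat M_{\tau,k})=1$ for all $k$, and so $\mathbb Z\beta\subseteq\Sigma$. It remains to prove Theorem A under the hypothesis
$$r(\hat M_{\tau,1})<1\quad\text{for all }\tau\ge\tau_*.\tag{H}$$

**Lemma 5.1.** *Let $S\in\mathcal L(E)$ be order bounded with $\|\hat S\|<1/4$, and let $g\in E_+$. Then there is an integer $n\ge1$ such that*
$$\|(P_g|Sf|-ng)^+\|\le1/4\qquad\text{whenever }\|f\|\le1.$$

*Proof.* Otherwise choose, for each $n$, a vector $f_n$ in the unit ball that violates the estimate. As $\|\hat S\|<1/4$, there is $e\ge0$ with $\sup_n\|(|Sf_n|-e)^+\|<1/4$. Now
$$(P_g|Sf_n|-ng)^+\le(|Sf_n|-e)^++(P_ge-ng)^+,$$
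and the last term tends to $0$ in norm. This is a contradiction. ∎

## 6. The individual case

Assume (H), and let $(x_j)$ be any approximate eigenvector for $\beta$. By (3.3), its class in $\hat E$ is fixed by $\hat M_{\tau,1}$. So (H) gives $(x_j)\in\mathcal I$.

For an element $x$ of a complex Banach lattice and $k\in\mathbb Z$, put $x^{[k]}=(x/|x|)^k|x|$. This is defined pointwise in any $C(K)$-representation of a principal ideal containing $x$, with value $0$ where $x$ vanishes. It is an instance of the positively homogeneous functional calculus, so it commutes with lattice homomorphisms [LT, §1.d].

By (O2) and a diagonal argument, pass to a subsequence for which $(x_j^{[k]})_j$ converges weakly for every $k$. Let
$$h=\text{weak-}\lim_j|x_j|.$$
By (O3), $h\ne0$.

**Lemma 6.1.** *For each $k\in\mathbb Z$ there are $\tau$ and $c_k$ such that, for all $t\ge\tau$ and $\varphi\in E'_+$, we have $T_th\ge h$ and*
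$$\limsup_j\big\langle\varphi,|T_tx_j^{[k]}-e^{ik\beta t}x_j^{[k]}|\big\rangle\le c_k\langle\varphi,T_th-h\rangle .$$

*Proof.* For a trigonometric polynomial $p=\sum p_l\zeta^l$, put $x[p]=\sum p_lx^{[l]}$. This vector is positive if $p\ge0$. Let $\mathcal P$ be the space of real-valued trigonometric polynomials of degree at most $|k|+1$. The weak limits of $(x_j[p])_j$, for $p\in\mathcal P$, form a finite-dimensional subspace of $E_{\mathbb R}$. Choose $\tau\ge\tau_*$ for this subspace by Lemma 4.1(c).

Fix $t\ge\tau$ and put $\lambda=e^{i\beta t}$. In the Banach lattice $\ell^\infty(E)/c_0(E)$, let $x$ be the class of $(x_j)$, and let $S$ be the real operator induced by $T_t$. Then $Sx=\lambda x$. By Lemma 4.2, $S(x[p])\ge0$ whenever $0\le p\in\mathcal P$.

We now argue as in Korovkin's theorem. By Taylor expansion at $1$, there is $c>0$ with
$$|\zeta^k-1-ik\operatorname{Im}\zeta|\le c(1-\operatorname{Re}\zeta)\quad\text{on }\mathbb T.$$
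For $a,b\in\mathbb T$, use the nonnegative polynomial
$$p=c(1-\operatorname{Re}(a\zeta))-\operatorname{Re}\Big(b\big((a\zeta)^k-1-ik\operatorname{Im}(a\zeta)\big)\Big).$$
Taking the supremum over $b$ gives
$$\big|a^kSx^{[k]}-S|x|-ik\operatorname{Im}(a\lambda x)\big|\le c\big(S|x|-\operatorname{Re}(a\lambda x)\big)\qquad(a\in\mathbb T).$$
Represent a principal ideal containing $x$, $S|x|$ and $Sx^{[k]}$ as $C(K)$. At each point of $K$, choose $a$ with $a\lambda x=|x|$. At that point $a^{-k}|x|=\lambda^kx^{[k]}$. It follows that
$$S|x|\ge|x|,\qquad|Sx^{[k]}-\lambda^kx^{[k]}|\le(c+1)(S|x|-|x|).$$
The representing sequences satisfy these inequalities up to norm null errors. Apply $\varphi$ and let $j\to\infty$. ∎

Choose $\tau_0\ge\tau_*$ such that $h$ is $\tau_0$-stable and $T_th\ge h$ for all $t\ge\tau_0$. Put
$$M=M_{\tau_0,0},\qquad w=Mh-h=\int(T_th-h)\,d\nu_{\tau_0}(t)\ge0,\qquad W=F_w .$$
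Classical proofs use a growth condition to find a positive functional that vanishes on $w$ but not on $h$. We obtain one from (H).

**Proposition 6.2.** *For all large $t$ we have $T_th-h\in W$ and $T_tW\subseteq W$. Moreover, $h\notin W$.*

*Proof.* The function $t\mapsto(I-P_w)(T_th-h)$ is positive and continuous for $t\ge\tau_0$, and its $\nu_{\tau_0}$-integral is zero. So $T_th-h\in W$ for all $t\ge\tau_0$. For such $t$, also
$$T_tw=\int(T_{t+s}h-T_th)\,d\nu_{\tau_0}(s)\in W.$$
Fix $\tau\ge\tau_0$ such that $w$ is $\tau$-stable. Then (4.1) and density give $T_tW\subseteq W$ for $t\ge\tau$.

**Suppose that $h\in W$.** Then $T_th\in W$ for $t\ge\tau_0$, and (4.1), applied to $h$, gives
$$M[0,h]\subseteq W.\tag{6.1}$$
For $0<\alpha\le1$, put $B_\alpha=L_{\tau,\alpha}(0)$ and $D_\alpha=L_{\tau,\alpha}(\beta)$. We prove a lower bound for $B_\alpha$ near $w$ and an upper bound at some vector near $h$. We then show that the two are incompatible.

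**Step 1.** *There are $c,C,\delta_1>0$ such that*
$$\langle\varphi,B_\alpha v\rangle\ge c\langle\varphi,h\rangle-C\alpha\tag{6.2}$$
*for all $\alpha\in(0,1]$, all $\varphi\in E'_+$ with $\|\varphi\|\le1$, and all $v\in W_+$ with $\|v-w\|\le\delta_1$.*

By (H), some power $N=M_{\tau,1}^m$ has $\|\hat N\|<1/4$. Take $n$ from Lemma 5.1 for $S=N$ and $g=w$. Let $\delta_1\le1/(4n)$ be at most half of a radius of $w$.

Integrating (3.2), with $\gamma=\beta$, against $\nu_\tau^{*m}$ gives
$$\|D_\alpha N-\kappa D_\alpha\|\le C'\alpha,\qquad\text{where }\kappa=\int e^{\alpha s}\,d\nu_\tau^{*m}(s)\ge1.$$
The constant $C'$ is independent of $\alpha$. Indeed, the error term in (3.2) has norm at most a constant times $\alpha se^{(\omega-1)s}$.

Consider the seminorm $\ell(y)=\langle\varphi,|D_\alpha y|\rangle$ on $W$, and let $\|\ell\|<\infty$ be its supremum on the unit ball of $W$. As $h\in W$, (O3) gives $(I-P_w)x_j\to0$. With (3.3), this yields $\ell(P_wx_j)\to\langle\varphi,h\rangle$. Hence $\|\ell\|\ge\langle\varphi,h\rangle$.

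Let $y\in W$ with $\|y\|\le1$. Then $Ny\in W$ and $\|(|Ny|-nv)^+\|\le1/2$. Truncating the modulus, write $Ny=y_1+y_2$ in $W$ with $|y_1|\le nv$ and $\|y_2\|\le1/2$. By (4.1), $|D_\alpha y_1|\le n\Gamma_wB_\alpha v$. Therefore
$$\ell(y)\le\kappa\,\ell(y)\le\ell(Ny)+C'\alpha\le n\Gamma_w\langle\varphi,B_\alpha v\rangle+\tfrac12\|\ell\|+C'\alpha .$$
Taking the supremum over $y$ proves (6.2).

**Step 2.** *Let $\delta$ be a radius for the $\tau_0$-stability of $h$. Let $0<\varepsilon<\min(\delta/3,\|h\|)$, and put*
$$\mathcal X=\{f\in[0,h]:\|h-f\|\le\varepsilon\}.$$
*For every sufficiently small $\alpha$ there is $f\in\mathcal X$ with*
$$\|(h-\tfrac14B_\alpha f)^+\|>\varepsilon.\tag{6.3}$$

If $T_tf=0$ for some $f\in\mathcal X$ and some $t$, then $B_\alpha f\to0$ as $\alpha\to0$, and this $f$ works. Assume that no such pair exists. Fix $\alpha$ and write $B=B_\alpha$.

The operator $B$ maps $\mathcal C_\tau$ into $E_+$. If $f,f'\in\mathcal X$ and $f\le f'$, then $f$ and $2f'-f$ are positive elements of $E_h$ within $3\varepsilon$ of $h$. So
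$$0\le Bf\le2Bf'.\tag{6.4}$$
Define $f_0=h$ and, as long as $f_i\in\mathcal X$, define $f_{i+1}=f_i\wedge\frac12Bf_i\in[0,h]$.

Suppose that every $f_i$ lies in $\mathcal X$. By (O1), the sequence converges to some $f\in\mathcal X$, and $Bf\ge2f$. We have $B\mathcal C_s\subseteq\mathcal C_{\max(s-\tau,0)}$ and $\tau\ge1$. So all sufficiently high powers of $B$ map any given positive vector into $E_+$.

Apply this to $f$ and $Bf-2f$. For some $l$ we obtain $B^{l+i}f\ge2^iB^lf\ge0$ for all $i\ge0$. Since $r(B)\le1$, this forces $B^lf=0$. By (3.1) and injectivity of resolvents, $T_{l\tau}f=0$, which was excluded.

So there is a first $i$ with $f_{i+1}\notin\mathcal X$, and then $\|h-f_{i+1}\|>\varepsilon$. By (6.4),
$$f_{i+1}=h\wedge\bigwedge_{l\le i}\tfrac12Bf_l\ \ge\ h\wedge\tfrac14Bf_i .$$
Thus $0\le h-f_{i+1}\le(h-\frac14Bf_i)^+$, and $f=f_i$ satisfies (6.3).

**Step 3.** Fix an integer $J\ge16/c$, and put $\Lambda=\max(1,\|M\|)$. Choose $\varepsilon$ as in Step 2 with $\Lambda^J\varepsilon<\min(\delta,\delta_1)$. Put $\kappa_\alpha=\int e^{\alpha s}\,d\nu_{\tau_0}(s)\ge1$. Choose $\alpha$ so small that Step 2 applies and
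$$\kappa_\alpha^J\le2,\qquad C\alpha\le c\varepsilon/2.$$
Let $f$ satisfy (6.3). Then there is $\varphi\in E'_+$ with $\|\varphi\|\le1$ and $\langle\varphi,h-\frac14B_\alpha f\rangle>\varepsilon$. As $B_\alpha f\ge0$, this gives
$$\langle\varphi,h\rangle>\varepsilon,\qquad\langle\varphi,B_\alpha f\rangle<4\langle\varphi,h\rangle.\tag{6.5}$$

Put $g_0=f$. For $0\le i<J$, define
$$g_{i+1}=h\wedge Mg_i,\qquad v_i=(Mg_i-h)^+,$$
so that $Mg_i=g_{i+1}+v_i$. We claim that $g_i\in[0,h]$ and $\|h-g_i\|\le\Lambda^i\varepsilon$ for all $i\le J$. In particular, $g_i\in\mathcal C_{\tau_0}$.

If this holds for some $i<J$, then $Mg_i\ge0$ and $\|Mg_i-(h+w)\|\le\Lambda^{i+1}\varepsilon$. This proves the claim for $i+1$ and gives $\|v_i-w\|\le\delta_1$. By (6.1), $v_i\in W_+$.

Since $g_i\in\mathcal C_\tau$, (3.2) with $\gamma=0$ gives $B_\alpha T_sg_i\le e^{\alpha s}B_\alpha g_i$. Integrating in $s$ yields $B_\alpha Mg_i\le\kappa_\alpha B_\alpha g_i$. Put $a_i=\langle\varphi,B_\alpha g_i\rangle\ge0$. By (6.2) and (6.5),
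$$\kappa_\alpha a_i\ge a_{i+1}+\langle\varphi,B_\alpha v_i\rangle\ge a_{i+1}+\tfrac c2\langle\varphi,h\rangle\qquad(0\le i<J).$$
Iterating, we get
$$2a_0\ge\kappa_\alpha^Ja_0\ge\tfrac{Jc}2\langle\varphi,h\rangle\ge8\langle\varphi,h\rangle .$$
This contradicts (6.5). Hence $h\notin W$. ∎

**Proof of Theorem A, case 2.** By Section 5 we may assume (H). By Proposition 6.2 there is $\varphi\in E'_+$ that vanishes on $W$ and satisfies $\langle\varphi,h\rangle>0$.

Let $k\in\mathbb Z$ and $y_j=x_j^{[k]}$. For sufficiently large $\tau$, Lemma 6.1 gives
$$\big\langle\varphi,|e^{-ik\beta t}T_ty_j-y_j|\big\rangle\to0\qquad\text{for each }t\ge\tau.$$
By (3.4) and dominated convergence, $\langle\varphi,|M_{\tau,k}^my_j-y_j|\rangle\to0$ for each $m$. Since $|y_j|=|x_j|$, we conclude that
$$0<\langle\varphi,h\rangle\le\|\varphi\|\,\|M_{\tau,k}^m\|\qquad\text{for all }m.$$
So $r(M_{\tau,k})\ge1$, and $k\beta\in\Sigma$ by Lemma 3.1. ∎

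## 7. Proof of Theorem C

**Step 1.** *Each of (a) and (b) implies $r(\hat M_{\tau,0})<1$ for all $\tau\ge\tau_*$.*

Assume (a), and let $\Pi$ be the spectral projection. The spectral computation in Lemma 3.1 uses only (3.1) and the location of the spectrum. So it applies on $\ker\Pi$ and gives $r(M_{\tau,0}|_{\ker\Pi})<1$. Finite rank operators map bounded sequences into $\mathcal I$. Hence $\|\hat M_{\tau,0}^n\|\le\|M_{\tau,0}^n(I-\Pi)\|\to0$.

Assume (b). Then $\|\hat T_t\|\le\eta<1$ for some $t\ge\tau_*$. We have $M_{\tau,0}=T_\tau M_{0,0}$ and $r(M_{0,0})\le1$. Writing $n\tau=lt+s$ with $l\in\mathbb N_0$ and $0\le s<t$, we get
$$\|\hat M_{\tau,0}^n\|\le\eta^l\,\|T_sM_{0,0}^n\|.$$
So $r(\hat M_{\tau,0})\le\eta^{\tau/t}<1$.

By Proposition 2.1(a), hypothesis (H) now holds for every $\beta\in\Sigma$.

**Step 2.** It suffices to show that every approximate eigenvector for $\beta$ has a convergent subsequence. Then $A-i\beta$, respectively $T-e^{i\beta}$, has closed range and finite-dimensional kernel. A boundary point of the spectrum with this property is a Riesz point [Ka, §IV.5].

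Suppose that some approximate eigenvector has no convergent subsequence. By (H) and (O2) it has a weakly convergent subsequence, whose limit lies in the eigenspace. Subtracting the limit and normalising gives a weakly null approximate eigenvector $(x_j)$. Pass to a subsequence and define $h$, $w$ and $W$ as in Section 6.

Put $Q=I-P_w$, $u=Qh$ and $P=P_u=QP_h$. By Proposition 6.2, $u\ne0$. We can choose $\tau\ge\tau_*$ such that $u$ is $\tau$-stable, with radius $\delta$, and
$$QT_t=QT_tQ,\qquad QT_tu=u\qquad(t\ge\tau).$$
Choose $m$ such that $S=M_{\tau,0}^m$ satisfies $\|\hat S\|<1/4$, and put $N=M_{\tau,1}^m$. Then $PSu=u$ and $PN=PNQ$.

Let $z_j=Px_j$. By (O3), $Qx_j-z_j=Q(I-P_h)x_j\to0$. Hence $PNz_j-z_j\to0$. Also $z_j\to0$ weakly and $|z_j|\to u\ne0$ weakly. So $(z_j)$ has no convergent subsequence. Passing to a subsequence, we may assume
$$\inf_{i\ne j}\|z_i-z_j\|>0.\tag{7.1}$$

**Step 3.** Take $n$ from Lemma 5.1 for $S$ and $g=u$. Let $0<\rho<\min(\delta/2,1/(4n))$. We claim that
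$$\|(|y|-u)^+\|\le2\|y-PNy\|\qquad\text{for }y\in F_u,\ \|y\|\le\rho.\tag{7.2}$$

Put $v=(|y|-u)^+$. For $a\in\mathbb T$, the vector $u+v-\operatorname{Re}(ay)$ is a positive element of $F_u$ within $2\rho$ of $u$. So $|T_ty|\le T_t(u+v)$ for $t\ge\tau$, and (3.4) gives $|Ny|\le S(u+v)$. Applying $P$ and using $PSu=u$, we obtain
$$v\le P|Sv|+|y-PNy|.$$
By Lemma 5.1, $P|Sv|\le n\|v\|u+d$ for some $d\ge0$ with $\|d\|\le\|v\|/4$. Now apply $P_v$, and note that $P_vu\le|y|$. This gives
$$\|v\|\le n\rho\|v\|+\tfrac14\|v\|+\|y-PNy\|,$$
which proves (7.2).

**Step 4.** Let $G$ be the ultrapower of $F_u$ along a free ultrafilter on $\mathbb N$. Let $V\subseteq G$ be the fixed space of the operator induced by $PN$. By (7.2),
$$|y|\le\rho^{-1}\|y\|\,u\qquad(y\in V).$$
So $V$ is contained in the principal ideal $G_u\cong C(K)$.

Take $\psi$ from (O3) for $e=u$ and $\varepsilon=\rho/2$. Its extension to $G$ defines a finite positive measure $\mu$ on $K$. By (O3),
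$$\|y\|\le\|y\|_{L^1(\mu)}+\tfrac12\|y\|\qquad(y\in V).$$
Hence $V$ embeds as a closed subspace of $L^1(\mu)$ consisting of bounded functions. By Grothendieck's theorem, such a subspace is finite-dimensional [Ru, Theorem 5.2].

We finish with a device of Groh; see [Gl2, §3]. The classes of the shifted sequences $(z_{j+l})_j$, $l\in\mathbb N$, belong to $V$. By (7.1) they form an infinite, bounded, separated set. This contradicts $\dim V<\infty$. ∎

## 8. Proofs of Theorem B and Corollary D

**Proof of Theorem B.** The construction is modelled on [DGK, Example 5.7]. We work in $E_{\mathbb R}$ and then complexify.

Since the norm is not order continuous, some order interval $[0,u]$ contains a disjoint sequence $(e_n)$ with $\inf_n\|e_n\|>0$ [MN, Theorem 2.4.2]. By separability there is a strictly positive functional $\varphi$ with $\langle\varphi,u\rangle=1$.

Choose $a_n,b_n\in[0,1]$ with $\max(a_n,b_n)=1$ such that $y_n=a_ne_{2n-1}-b_ne_{2n}$ lies in $\ker\varphi$. Then $J\xi=\sum_n\xi_ny_n$ defines an isomorphic embedding $J:c_0\to\ker\varphi$, and $|J\xi|\le\|\xi\|_\infty u$. By Sobczyk's theorem, every copy of $c_0$ in a separable Banach space is complemented. So there is a closed subspace $Z\subseteq\ker\varphi$ with
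$$E_{\mathbb R}=\mathbb Ru\oplus Jc_0\oplus Z.$$

Let $H$ be the block diagonal operator on $c_0$ with blocks
$$\begin{pmatrix}-1/n&-1\\1&-1/n\end{pmatrix},\qquad n\ge1.$$
The semigroup $e^{tH}$ is bounded and tends strongly to $0$. Its generator has spectrum $\{-1/n\pm i:n\ge1\}\cup\{\pm i\}$.

Put $A=0\oplus JHJ^{-1}\oplus(-I)$. Then $e^{tA}$ is bounded, $s(A)=0$, and $\sigma(A)\cap i\mathbb R=\{0,\pm i\}$. Let $f\ge0$ be nonzero, with component $J\xi$ in $Jc_0$. Then
$$e^{tA}f=e^{-t}f+(1-e^{-t})\langle\varphi,f\rangle u+J(e^{tH}\xi-e^{-t}\xi)\ \ge\ \tfrac12\langle\varphi,f\rangle u$$
for all large $t$. Finally, $e^A$ has peripheral spectrum $\{1,e^{i},e^{-i}\}$, which is not cyclic. ∎

**Proof of Corollary D.**

1. The spectrum meets each closed right half-plane in a compact set [EN, Theorem II.4.18]. So, after normalisation, $\Sigma$ is nonempty and bounded. By Theorem A, $\Sigma=\{0\}$.

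2. By part 1, $\sigma(A)\cap i\mathbb R\subseteq\{0\}$. The mean ergodic theorem gives $E=\ker A\oplus\overline{\operatorname{ran}A}$. On the second summand, the generator has countable imaginary spectrum and its adjoint has no imaginary eigenvalue. So the semigroup tends strongly to $0$ there, by the Arendt–Batty–Lyubich–Vũ theorem [EN, Theorem V.2.21].

3. As $\sigma(A)\ne\emptyset$, we have $r(T_1)>0$. Bounded subsets of $L^q$ are almost order bounded in $L^p$. So, by the closed graph theorem, the powers of $T_1/r(T_1)$ satisfy condition (b) of Theorem C. This gives $r_{\rm ess}(T_1)<r(T_1)$. By [EN, Corollary IV.2.11], the spectral values in some half-plane $\{\operatorname{Re}\lambda\ge s(A)-\varepsilon\}$ form a finite set of Riesz points. By Theorem A, the only one on the line $\operatorname{Re}\lambda=s(A)$ is $s(A)$. ∎
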